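\documentclass[aps,prd,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{slashed}

\begin{document}

\title{Static and transition moments of massive gauge bosons in any renormalizable theory, and the complete one-loop moments of the neutral bilepton}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The on-shell one-loop vertex between a photon and two massive gauge bosons is obtained for an arbitrary anomaly-free renormalizable gauge theory. The two bosons may have any charge and different masses, and all fermion, scalar, vector and mixed loops are included. The result contains only physical masses and couplings, and the quadrupole form factor is governed by one loop function for every internal spin. As an application we complete the calculation of the static quantities of the neutral bilepton $Y^0$ in the 331 model with right-handed neutrinos. The charged scalars, previously omitted, can contribute as much as an exotic quark. The heavy-quark contributions add to $\Delta\kappa=g^2/(8\pi^2)$ instead of cancelling, and both CP-even form factors grow logarithmically with the bilepton mass.
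\end{abstract}

\maketitle

\section{Introduction}
\label{int}

Gauge invariance fixes the tree-level coupling of a massive gauge boson to the photon. Its anomalous dipole and quadrupole moments, and its radiative transitions to other gauge bosons, are therefore loop effects that probe the rest of the spectrum. The static quantities of the $W$ boson were computed in the standard model (SM) by Bardeen, Gastmans and Lautrup \cite{BGL}. A neutral vector boson can also have static moments if it differs from its antiparticle \cite{Nieves}, and these moments can control the direct detection of vector dark matter \cite{Hisano,Chu}.

Tavares-Velasco and Toscano \cite{TT} studied such a particle, the bilepton $Y^0$ of the 331 model with right-handed neutrinos \cite{Foot}. They computed the quark and gauge boson loops in the unitary gauge. The scalar sector was left out and was expected to be marginal.

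Several pieces of the general problem are known. The fermion contribution to the static moments is available for arbitrary charges and couplings \cite{TTf} (see also \cite{Lahanas,Hisano}). Scalar and mixed scalar-vector loops have been given with generic couplings for the $W$ boson \cite{Arroyo}. Pure vector loops have been computed in particular models, for instance in Refs.~\cite{BGL,TT,W331}. For different external bosons, the fermion triangle has been studied in connection with $Z'\to Z\gamma$ and anomalies \cite{Chang,Dedes}. For external fermions there are general formulas covering both diagonal and transition moments \cite{Leveille,Ibarra}. To our knowledge no spin-one counterpart has been given.

Here we derive that counterpart. The main result, Eqs.~(\ref{mk})--(\ref{mt}) with Table~\ref{tab}, is the whole one-loop $YY'\gamma$ vertex for any two massive gauge bosons $Y$ and $Y'$. The static moments are the case $Y'=Y$. Beyond that case it provides the transition moments from every kind of loop, and hence the width of any decay $Y\to Y'\gamma$. We then use it to obtain the complete moments of the $Y^0$, which changes three conclusions of Ref.~\cite{TT}.

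The method combines two established tools. One is the background field gauge, which gives the usual $S$-matrix \cite{BFM}. The other is the splitting of a loop into a scalar-like part and spin insertions, used for electroweak amplitudes in Ref.~\cite{Bern}. Together they make the calculation short enough to be displayed in full.

Section~\ref{mod} defines the couplings, in general and in the 331 model. The vertex is stated, derived and checked in Sec.~\ref{cal}. Section~\ref{bil} treats the $Y^0$ boson, and Sec.~\ref{con} is a summary.

\section{The couplings of a massive gauge boson}
\label{mod}

\subsection{General gauge theories}

Consider a renormalizable, anomaly-free gauge theory broken by the Higgs mechanism, in which all electrically charged particles are massive. Let $Y$ and $Y'$ be gauge bosons with nonzero masses $M$ and $M'$ and charge $Q_Y$. The part of the covariant derivative that we need is
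\begin{equation}
D_\mu=\partial_\mu+i{\cal A}_\mu,\qquad
{\cal A}_\mu=eQA_\mu+T\,Y_\mu+T'^\dagger Y'^\dagger_\mu ,
\label{cov}
\end{equation}
where the generators $T$ and $T'$ include the gauge couplings.

A \emph{channel} is an ordered pair $(1,2)$ of physical mass eigenstates with a vertex $Y\to1+2$, so that $Q_1+Q_2=Q_Y$. Antiparticles and colors count as separate states, and $(1,2)$ differs from $(2,1)$ unless the two states are identical. We label a channel by the spins of 1 and 2, using $S$, $F$ and $V$. Its couplings are
\begin{equation}
t=\langle1|T|\bar2\rangle,\qquad t'=\langle1|T'|\bar2\rangle .
\end{equation}
In a $VV$ channel these are taken in the adjoint representation, so that $|t|=e$ for $W\to W\gamma$. In a $VS$ or $SV$ channel the vector is represented by its Goldstone boson. In an $FF$ channel $t=t_LP_L+t_RP_R$, and we put
\begin{equation}
G_\pm=t_Lt_L'^*\pm t_Rt_R'^*,\qquad J_\pm=t_Lt_R'^*\pm t_Rt_L'^* .
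\end{equation}
Anomaly cancellation, written as a trace over all left-handed fields, gives
\begin{equation}
\sum_{FF}Q_1G_-={\rm Tr}_L\,Q\{T,T'^\dagger\}=0 .
\label{anom}
\end{equation}

The Goldstone couplings are fixed by the physical ones \cite{CLT}, as we now recall. Use real scalar fields with vacuum value $\phi_0$, and real vector mass eigenstates with $[iT^a,iT^b]=f_{abc}\,iT^c$. The Goldstone directions $\nu^a=iT^a\phi_0$ obey $\nu^a\cdot\nu^b=m_a^2\delta^{ab}$. The tensor $C_{abc}=\nu^a\cdot iT^b\nu^c$ satisfies $C_{abc}=-C_{cba}$ and $C_{abc}-C_{acb}=m_a^2f_{abc}$. These equations have the unique solution
\begin{equation}
C_{abc}=\tfrac12f_{abc}\,(m_a^2+m_c^2-m_b^2).
\label{gold}
\end{equation}
A physical scalar direction $e_s$ is orthogonal to every $\nu^c$, so
\begin{equation}
e_s\cdot iT^a\nu^b=e_s\cdot iT^b\nu^a .
\label{phys}
\end{equation}
In particular the $YVS$ Feynman rule is $2m_Vt\,g_{\mu\nu}$, up to a phase common to $Y$ and $Y'$.

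\subsection{The 331 model with right-handed neutrinos}

We take the field content of Ref.~\cite{TT}. Under $SU_L(3)$ the quarks $(t,b,T)_L$ form a triplet, while $(d,-u,D_1)_L$ and $(s,-c,D_2)_L$ are antitriplets. Quark mixing is neglected. The scalar triplets are
\begin{equation}
\eta=(\eta^0,\eta^-,\eta'^0),\qquad
\rho=(\rho^+,\rho^0,\rho'^+),\qquad
\chi=(\chi^0,\chi^-,\chi'^0),
\end{equation}
with $\langle\eta^0\rangle=v/\sqrt2$, $\langle\rho^0\rangle=u/\sqrt2$ and $\langle\chi'^0\rangle=w/\sqrt2$. Then
\begin{equation}
m_W^2=\tfrac14g^2(u^2+v^2),\qquad
m_{Y^\pm}^2=\tfrac14g^2(u^2+w^2),\qquad
m_{Y^0}^2=\tfrac14g^2(v^2+w^2).
\end{equation}

Let $E_{ij}$ be the matrix units. The generator of $Y^0$ is $gE_{13}/\sqrt2$ on a triplet and $-gE_{31}/\sqrt2$ on an antitriplet. The quark coupling is therefore, up to an overall sign,
\begin{equation}
\frac{g}{\sqrt2}\left(\bar t_L\gamma^\mu T_L-\bar D_{1L}\gamma^\mu d_L-\bar D_{2L}\gamma^\mu s_L\right)Y^0_\mu+{\rm H.c.}
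\label{cur}
\end{equation}
Reference \cite{TT} has $\bar d_L\gamma^\mu D_{1L}$ and $\bar s_L\gamma^\mu D_{2L}$ in this bracket. That form does not conserve weak isospin, since $\bar t_L$ and $\bar d_L$ have opposite $T_3$.

The scalar potential may be any renormalizable one that conserves lepton number. The pair $(\rho^+,\eta^+)$ then does not mix with $(\rho'^+,\chi^+)$. Each pair contains one Goldstone boson and one physical scalar, so that
\begin{equation}
\rho^+=s_1G_W^++c_1H_1^+,\qquad
\rho'^+=s_2G_Y^++c_2H_2^+,\qquad
s_1^2=\frac{u^2}{u^2+v^2},\qquad s_2^2=\frac{u^2}{u^2+w^2},
\end{equation}
with $c_i^2=1-s_i^2$. The only charged scalars connected by $E_{13}$ are $\rho^+$ and $\rho'^+$. The charged channels of the $Y^0$ are thus the following, together with their reverses:
\begin{equation}
\begin{array}{c|ccccccc}
(1,2)&t\,\bar T&\bar d\,D_1&\bar s\,D_2&W^+Y^-&W^+H_2^-&H_1^+Y^-&H_1^+H_2^-\\ \hline
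Q_1&2/3&1/3&1/3&1&1&1&1\\
2|t|^2/g^2&1&1&1&1&s_1^2c_2^2&c_1^2s_2^2&c_1^2c_2^2
\end{array}
\label{chan}
\end{equation}
The quark channels come in three colors and involve one chirality only.

\section{The electromagnetic properties of a massive gauge boson}
\label{cal}

We use the metric $(-,+,+,+)$. The boson $Y$ has momentum $p$ and polarization $\varepsilon$. It absorbs a real photon with momentum $k$ and polarization $\zeta$. The outgoing $Y'$ has momentum $p'=p+k$ and complex-conjugated polarization $\varepsilon'$. Define
\begin{equation}
P=\tfrac12(p+p'),\qquad
\sigma=P\cdot k=\tfrac12(M^2-M'^2),\qquad
\bar M^2=-P^2=\tfrac12(M^2+M'^2).
\end{equation}
There are four parity-even structures,
\begin{equation}
{\cal C}=2(P\cdot\zeta)(\varepsilon\cdot\varepsilon'),\quad
{\cal A}_1=(\zeta\cdot\varepsilon)(k\cdot\varepsilon'),\quad
{\cal A}_2=(\zeta\cdot\varepsilon')(k\cdot\varepsilon),\quad
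{\cal N}=(P\cdot\zeta)(k\cdot\varepsilon)(k\cdot\varepsilon'),
\end{equation}
from which we form
\begin{equation}
{\cal M}={\cal A}_1-{\cal A}_2,\qquad
{\cal S}={\cal A}_1+{\cal A}_2,\qquad
{\cal Q}={\cal N}-\tfrac12\sigma{\cal S}.
\end{equation}
The sign of the Levi-Civita tensor is fixed by $\epsilon(a,b,c,d)=\frac i4{\rm tr}[\slashed a\slashed b\slashed c\slashed d\,(P_L-P_R)]$. A tilde on a structure means $\zeta\to\tilde\zeta$, where $k_\mu\tilde\zeta_\nu-k_\nu\tilde\zeta_\mu=\epsilon(\mu,k,\zeta,\nu)$. Thus $\widetilde{\cal M}=\epsilon(\varepsilon',k,\zeta,\varepsilon)$.

We will show that through one loop the vertex is
\begin{equation}
\Gamma=e\left\{Q_Y\delta_{YY'}({\cal C}+2{\cal M})+\Delta\kappa\,{\cal M}
-\frac{\Delta Q}{MM'}\,{\cal Q}+\Delta\tilde\kappa\,\widetilde{\cal M}\right\},
\label{vert}
\end{equation}
with no $\widetilde{\cal Q}$ term. The first term is the tree-level vertex. For $Y'=Y$ the form factors are the customary ones \cite{BGL,TTf}: the magnetic dipole moment is $e(2Q_Y+\Delta\kappa)/(2M)$ and the electric quadrupole moment is $-e(Q_Y+\Delta\kappa+\Delta Q)/M^2$.

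For each channel let $\delta=m_1^2-m_2^2$. On the triangle $y,z\ge0$, $x\equiv y+z\le1$, define
\begin{gather}
\Delta=x\,m_1^2+(1-x)\,m_2^2-(1-x)(yM^2+zM'^2)-i0,\\
\langle f\rangle=\int dy\,dz\,\frac f\Delta,\qquad
{\cal O}=\int dy\,dz\,(4-6x)\ln\Delta .
\end{gather}
Our main result is
\begin{align}
\Delta\kappa&=\frac1{16\pi^2}\sum_{(1,2)}Q_1\Big[n\,{\cal O}+\langle U\rangle\Big],
\label{mk}\\
\Delta Q&=\frac{MM'}{2\pi^2}\sum_{(1,2)}Q_1\,n\,\big\langle yz(1-x)\big\rangle,
\label{mq}\\
\Delta\tilde\kappa&=\frac{i}{8\pi^2}\sum_{FF}Q_1\Big\langle G_-(1-x)(yM^2-zM'^2)-J_-m_1m_2\Big\rangle,
\label{mt}
\end{align}
with $n$ and $U$ given in Table~\ref{tab}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{c@{\qquad}c@{\qquad}l}
\hline\hline
Channel&$n$&$U$\\ \hline
$SS$&$tt'^*$&$0$\\
$VS$&$tt'^*$&$8\,tt'^*m_1^2\,x$\\
$SV$&$tt'^*$&$-8\,tt'^*m_2^2\,(1-x)$\\
$VV$&$tt'^*(2+rr')$&$tt'^*\Big[8\delta+2x\dfrac{(M^2-\delta)(M'^2-\delta)}{m_2^2}-2(1-x)\dfrac{(M^2+\delta)(M'^2+\delta)}{m_1^2}\Big]$\\
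$FF$&$-G_+$&$2G_+\big[(1-x)m_2^2-x\,m_1^2\big]+2J_+m_1m_2(2x-1)$\\
\hline\hline
\end{tabular}
\caption{\label{tab}Weights in Eqs.~(\ref{mk}) and (\ref{mq}). Here $r=(m_1^2+m_2^2-M^2)/(2m_1m_2)$, and $r'$ is the same with $M\to M'$. If particle 2 is a massless vector, the terms with $m_2$ in a denominator are omitted.}
\end{table}

The internal spins enter $\Delta Q$ only through the number $n$. This extends to arbitrary internal and external masses the counting of states that is familiar from degenerate supermultiplets \cite{Bilchak} and from heavy degenerate multiplets \cite{Henning}.

The radiative width follows at once. For $M>M'$ choose $P\cdot\zeta=0$. The parity-even amplitude is then $e(\kappa_+{\cal A}_1-\kappa_-{\cal A}_2)$, with $\kappa_\pm=\Delta\kappa\pm\sigma\Delta Q/(2MM')$. The structure ${\cal A}_1$ requires a longitudinal $Y'$ and has modulus $\sigma/M'$, while ${\cal A}_2$ requires a longitudinal $Y$ and has modulus $\sigma/M$. For the two photon helicities $\tilde\zeta=\pm i\zeta$. With photon energy $\omega=\sigma/M$ this gives
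\begin{equation}
\Gamma(Y\to Y'\gamma)=\frac{\alpha\,\omega^3}{3}
\left[\frac{|\kappa_+|^2+|\Delta\tilde\kappa|^2}{M'^2}+\frac{|\kappa_-|^2+|\Delta\tilde\kappa|^2}{M^2}\right].
\label{width}
\end{equation}

\subsection{Reduction of the amplitude}

When $p\cdot\varepsilon=p'\cdot\varepsilon'=k\cdot\zeta=0$, every Yang-Mills three-vertex is proportional to ${\cal C}+2{\cal M}$, and vector-scalar mixing on an external leg vanishes. All counterterms and one-particle-reducible graphs are therefore proportional to ${\cal C}+2{\cal M}$.

Write the parity-even part of the irreducible graphs as $e(b_1{\cal C}+b_2{\cal M}+b_3{\cal N}+b_4{\cal S})$. Current conservation fixes the total coefficient of ${\cal C}$ to be $eQ_Y\delta_{YY'}$, and it requires $b_4=-\sigma b_3/2$. Hence
\begin{equation}
\Delta\kappa=b_2-2b_1,\qquad \Delta Q=-MM'b_3 .
\label{proj}
\end{equation}

These are on-shell quantities, so we may compute them in the background Feynman gauge \cite{BFM}. The background consists of ${\cal A}_\mu$ and $\phi_0$, and the fluctuations are $V^a_\mu$ and $\varphi$. The gauge-fixing function is $(D\cdot V)^a+\nu^a\cdot\varphi$. The bosonic Euclidean effective action is then $\frac12{\rm Tr}\ln{\cal K}-{\rm Tr}\ln{\cal K}_{\rm gh}$, where
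\begin{equation}
{\cal K}=-D^2+m^2+E .
\label{K}
\end{equation}
Goldstone bosons and ghosts have the mass of the corresponding vector. For ghosts $E=0$. With $i{\cal F}_{\mu\nu}=[D_\mu,D_\nu]$, the only entries of $E$ are
\begin{equation}
E_{\mu\nu}=-2i{\cal F}_{\mu\nu}\quad\text{(vector-vector)},\qquad
E_{s,a\mu}=2\,e_s\cdot T^a{\cal A}_\mu\phi_0\quad\text{(scalar-vector)},
\label{E}
\end{equation}
where $s$ now includes the Goldstone bosons. The second entry does not contain the photon, because $Q\phi_0=0$.

In the term of order $A\,Y\,Y'^\dagger$, two mass eigenstates $i,j$ appear with a factor linear in $Q_i$ and $Q_j$. Reversing the orientation of the loop maps the $Q_j$ term of $(i,j)$ to the $Q_{\bar j}$ term of $(\bar j,\bar i)$. This cancels the factor $\frac12$ of real fields and leaves one term proportional to $Q_1$ for each channel. It is thus enough to treat one complex field of unit charge and mass $m_1$, coupled to a neutral field of mass $m_2$.

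We work in dimensional regularization and drop the common factor $eQ_1/(16\pi^2)$. Triangles enter ${\rm Tr}\ln{\cal K}$ with a plus sign and bubbles with a minus sign. The triangle has denominators $\ell^2+m_2^2$, $(\ell+p)^2+m_1^2$ and $(\ell+p')^2+m_1^2$, with Feynman parameters $1-x$, $y$ and $z$. After the shift $\ell=q-yp-zp'$,
\begin{equation}
\ell\cdot\varepsilon=q\cdot\varepsilon-z\,k\cdot\varepsilon,\qquad
\ell\cdot\varepsilon'=q\cdot\varepsilon'+y\,k\cdot\varepsilon',\qquad
(\ell+P)\cdot\zeta=q\cdot\zeta+(1-x)P\cdot\zeta .
\end{equation}
A $q$-independent numerator $f$ integrates to $\langle f\rangle$. A factor $q_\mu q_\nu$ gives $\frac12g_{\mu\nu}B$ under $\int dy\,dz$, where $B=1/\bar\epsilon-\ln\Delta$. We will use
\begin{equation}
\left.\partial_yB\right|_x=2\sigma(1-x)/\Delta .
\label{ibp}
\end{equation}
A single insertion of $E$ is traceless, so there are three kinds of terms.

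\paragraph*{(i) No insertion of $E$.}
The bubbles vanish by transversality. The triangle has numerator $8(\ell\cdot\varepsilon)(\ell\cdot\varepsilon')\,(\ell+P)\cdot\zeta$ and equals
\begin{equation}
-8\langle yz(1-x)\rangle{\cal N}+2\int dy\,dz\,B\,\big[(1-x){\cal C}+x{\cal M}+(y-z){\cal S}\big].
\end{equation}
Since $\int dy\,dz\,(6x-4)=0$, the pole drops out of Eq.~(\ref{proj}), and
\begin{equation}
b_2-2b_1={\cal O},\qquad b_3=-8\langle yz(1-x)\rangle .
\label{orb}
\end{equation}
At fixed $x$ we have $y-z=-\partial_y(yz)$, so Eq.~(\ref{ibp}) confirms that $b_4=-\sigma b_3/2$.

\paragraph*{(ii) Insertions of the field strength.}
The Lorentz traces are ${\rm tr}\,E_1E_2=4{\cal F}_{1\mu\nu}{\cal F}_2^{\mu\nu}$ and ${\rm tr}\,E_1E_2E_3=8i\,{\rm tr}\,{\cal F}_1{\cal F}_2{\cal F}_3$. The triangles with insertions at $(Y,Y')$, at $(Y,\gamma)$, at $(Y',\gamma)$ and at all three vertices give, in this order,
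\begin{equation}
\langle1-x\rangle(16{\cal N}-8\bar M^2{\cal C})
+16\langle y\rangle({\cal N}-\sigma{\cal A}_1)
+16\langle z\rangle({\cal N}-\sigma{\cal A}_2)
-8\langle1\rangle(2{\cal N}-\sigma{\cal S}+\bar M^2{\cal M}).
\end{equation}
The commutator in ${\cal F}_{\mu\nu}$ produces three bubbles,
\begin{equation}
-4({\cal C}+2{\cal A}_1)B_Y-4({\cal C}-2{\cal A}_2)B_{Y'}-8{\cal M}B_\gamma ,
\end{equation}
where $B_Y=\int_0^1dy\,B|_{z=0}$, $B_{Y'}=\int_0^1dz\,B|_{y=0}$ and $B_\gamma=B|_{x=1}$.

The coefficient of ${\cal N}$ cancels. The coefficient of ${\cal S}$ is $8\sigma\langle1-x\rangle-4(B_Y-B_{Y'})$, which vanishes by Eq.~(\ref{ibp}). What remains is
\begin{equation}
b_2-2b_1=-8\big\langle(2x-1)\bar M^2+\sigma(y-z)\big\rangle+4(B_Y+B_{Y'}-2B_\gamma).
\end{equation}
The bubbles are the boundary terms of a total derivative:
\begin{equation}
B_Y+B_{Y'}-2B_\gamma=\int dy\,dz\,(\partial_y+\partial_z)\ln\Delta
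=2\big\langle\delta+(2x-1)\bar M^2+\sigma(y-z)\big\rangle .
\end{equation}
The field-strength insertions therefore reduce to
\begin{equation}
b_2-2b_1=8\delta\,\langle1\rangle,\qquad b_3=0 .
\label{spin}
\end{equation}

\paragraph*{(iii) Scalar-vector insertions.}
These must occur at both massive legs. Write them as $h\,\varepsilon_\mu$ and $h'^*\varepsilon'_\mu$. The triangle is $hh'^*\langle(1-x){\cal C}+2{\cal M}\rangle$ if the photon is attached to the vector, and $hh'^*\langle1-x\rangle{\cal C}$ if it is attached to the scalar. Thus $b_3=0$ and
\begin{equation}
b_2-2b_1=2hh'^*\langle x\rangle\quad(\text{1 a vector}),\qquad
b_2-2b_1=-2hh'^*\langle1-x\rangle\quad(\text{1 a scalar}).
\label{mix}
\end{equation}

\subsection{Boson contribution}

An $SS$ channel contributes Eq.~(\ref{orb}) times $tt'^*$. A $VS$ or $SV$ channel contributes the same through its Goldstone boson. It also contributes Eq.~(\ref{mix}), with $hh'^*=4m_V^2tt'^*$ by Eqs.~(\ref{phys}) and (\ref{E}). This gives the first three rows of Table~\ref{tab}.

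A $VV$ channel collects four terms, each multiplied by $tt'^*$:
\begin{itemize}
\item The vectors and ghosts give twice Eq.~(\ref{orb}), plus Eq.~(\ref{spin}). Since Eq.~(\ref{orb}) is finite, the polarizations may be counted in four dimensions.
\item The two Goldstone bosons give $rr'$ times Eq.~(\ref{orb}), because Eq.~(\ref{gold}) makes their coupling to $Y$ equal to $rt$.
\item Vector 1 with Goldstone boson 2 gives the first of Eqs.~(\ref{mix}). By Eq.~(\ref{gold}), $h/t=(M^2-\delta)/m_2$ up to a phase common to $h$ and $h'$.
\item Goldstone boson 1 with vector 2 gives the second, with $h/t=(M^2+\delta)/m_1$.
\end{itemize}
Their sum is the fourth row.

If vector 2 is massless it has no Goldstone boson, so the second and third terms are absent. Its generator commutes with the mass matrix, so $tt'^*\ne0$ forces $m_1=M=M'$. Then $U=8tt'^*M^2x$ and $\Delta=M^2x^2$, and the result is infrared finite.

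No Levi-Civita tensor appears in Eq.~(\ref{K}). Bosons therefore do not contribute to the parity-odd vertex, even if the scalar potential violates CP.

\subsection{Fermion contribution}

Let ${\cal D}=\slashed D_LP_L+\slashed D_RP_R+m$ be the Dirac operator, and let $\bar{\cal D}$ be its image under $\gamma_\mu\to-\gamma_\mu$, $\gamma_5\to-\gamma_5$. This map changes the sign of the parity-odd traces only. The parity-even part of $-{\rm Tr}\ln{\cal D}$ is therefore $-\frac12{\rm Tr}\ln\bar{\cal D}{\cal D}$.

The operator $\bar{\cal D}{\cal D}$ has the form (\ref{K}). On each chirality $E=-\frac i4[\gamma^\mu,\gamma^\nu]{\cal F}_{\mu\nu}$. The chirality-changing entries at the $Y$ vertex are $i\slashed\varepsilon(m_1t_R-m_2t_L)$ and $i\slashed\varepsilon(m_1t_L-m_2t_R)$, and those at the $Y'$ vertex are the conjugates with $t\to t'$. Including the factor $-\frac12$, the three kinds of terms are as follows.
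\begin{itemize}
\item Each chirality has two components, so Eq.~(\ref{orb}) enters with weight $-G_+$.
\item On one chirality, the parity-even traces of two and three Lorentz generators are one quarter of those for a vector. Equation~(\ref{spin}) thus gives $-G_+\delta\langle1\rangle$.
\item The chirality-changing insertions give $-[(m_1^2+m_2^2)G_+-2m_1m_2J_+]\langle(1-x){\cal C}+{\cal M}\rangle$. The last factor contributes $\langle2x-1\rangle$ to $b_2-2b_1$.
\end{itemize}
These add up to the last row of Table~\ref{tab}.

For the parity-odd part we use the ordinary triangle. With $\bar\ell=\ell+P$, the relevant part of its numerator is
\begin{gather}
\tfrac12J_-m_1m_2\,{\rm tr}\big[\slashed\varepsilon'\slashed k\slashed\zeta\slashed\varepsilon(P_L-P_R)\big]
+\tfrac12G_-\,{\rm tr}\big[\slashed\varepsilon'X\slashed\varepsilon(P_L-P_R)\slashed\ell\big],
\label{odd}\\
X=m_1^2\slashed\zeta-(\slashed\ell+\slashed p')\slashed\zeta(\slashed\ell+\slashed p)
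=-2(\bar\ell\cdot\zeta)\slashed{\bar\ell}+(\bar\ell^2+m_1^2)\slashed\zeta-\tfrac12\{\slashed k\slashed\zeta,\slashed{\bar\ell}\}.
\end{gather}
The first term of Eq.~(\ref{odd}) integrates to $-2iJ_-m_1m_2\langle1\rangle\widetilde{\cal M}$.

The second term is linearly divergent. By Eq.~(\ref{anom}), the sum over channels is unchanged if we subtract from each channel the same integrand with fixed reference masses. The integrals then converge in four dimensions, so shifts of $\ell$ are allowed. We leave this subtraction implicit. The second trace, multiplied by $i$, is
\begin{equation}
8(\bar\ell\cdot\zeta)\,\epsilon(\varepsilon',P,\varepsilon,\ell)
-4(\bar\ell^2+m_1^2)\,\epsilon(\varepsilon',\zeta,\varepsilon,\ell)
+{\rm tr}\big[\slashed\varepsilon'\slashed\xi\slashed\varepsilon\slashed\ell\big],
\qquad \xi_\mu=\epsilon(\mu,k,\zeta,\bar\ell).
\end{equation}
Here $\bar\ell^2+m_1^2$ is the average of the two denominators that contain $m_1$, so the middle term is a pair of bubbles. Integrating by parts with Eq.~(\ref{ibp}), the first two terms give
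\begin{equation}
4\langle(1-x)(y-z)\rangle\,{\cal W}-2\sigma\langle x(1-x)\rangle\widetilde{\cal M},\qquad
{\cal W}=\sigma\,\epsilon(\varepsilon',P,\zeta,\varepsilon)-(P\cdot\zeta)\,\epsilon(\varepsilon',P,k,\varepsilon).
\end{equation}
The Schouten identity for $(\varepsilon',P,k,\zeta,\varepsilon)$, contracted with $P$, yields ${\cal W}=-\bar M^2\widetilde{\cal M}-\widetilde{\cal Q}$. In the third term the part quadratic in $q$ cancels by antisymmetry, leaving
\begin{equation}
4\langle(1-x)(y-z)\rangle\widetilde{\cal Q}-2\sigma\langle x(1-x)\rangle\widetilde{\cal M}.
\end{equation}
The structure $\widetilde{\cal Q}$ cancels in the sum, which equals $-4\langle(1-x)(yM^2-zM'^2)\rangle\widetilde{\cal M}$. Multiplying by $-iG_-/2$ and adding the $J_-$ term gives Eq.~(\ref{mt}). This completes the derivation.

\subsection{Checks}

For the photon loop of the SM $W$ boson we have $n=2e^2$, ${\cal O}=-2/3$, $\langle U\rangle=8e^2$ and $M^2\langle yz(1-x)\rangle=1/36$. Hence $\Delta\kappa=5\alpha/(3\pi)$ and $\Delta Q=\alpha/(9\pi)$, the known values \cite{BGL}.

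The dependence on unequal masses is tested by letting the symmetry associated with $Y'$ become unbroken. The width (\ref{width}) can stay finite as $M'\to0$ only if $\kappa_+$ and $\Delta\tilde\kappa$ vanish. In this limit $t'\neq0$ requires $m_1=m_2$ and equal spins, and $t'_L=t'_R$ for massive fermions. Every $U$ then vanishes, and each channel contributes to $\kappa_+$ a multiple of
\begin{equation}
{\cal O}+4\sigma\langle yz(1-x)\rangle=4\int dy\,dz\,\big[(1-x)-y\big]\ln\big[m_1^2-y(1-x)M^2\big].
\end{equation}
This is zero by the symmetry $y\leftrightarrow1-x$. The bracket in Eq.~(\ref{mt}) becomes $-G_-\langle\Delta\rangle=-G_-/2$, whose sum vanishes by Eq.~(\ref{anom}). Two more comparisons are made in the next section.

\section{Static quantities of the $Y^0$ boson}
\label{bil}

Let $Y'=Y$ be neutral, and put
\begin{equation}
x_i=\frac{m_i^2}{M^2},\qquad x_\pm=x_1\pm x_2,\qquad
\lambda=1-2x_++x_-^2,\qquad L=\ln\frac{x_1}{x_2}.
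\end{equation}
Now $\hat\Delta=\Delta/M^2=x^2-(1-x_-)x+x_2$ depends on $x$ alone. All integrals reduce to
\begin{equation}
I=\int_0^1\frac{dx}{\hat\Delta}=\frac2{\sqrt\lambda}\,{\rm arccosh}\frac{x_+-1}{2\sqrt{x_1x_2}} .
\end{equation}
The closed form holds for $\lambda>0$ and $x_+>1$, and is continued with $\hat\Delta-i0$ elsewhere. The form factors are complex when a channel is open.

The channels $(1,2)$ and $(2,1)$ have opposite $Q_1$, and we combine them by setting $x\to1-x$ in the second. Polynomial division by $\hat\Delta$, together with $\int_0^1dx\,\hat\Delta'/\hat\Delta=L$, gives
\begin{align}
A_{12}&\equiv\int_0^1\frac{x\,dx}{\hat\Delta}=\tfrac12\big[(1-x_-)I+L\big]=I-A_{21},\\
\Sigma_{12}&\equiv2\int_0^1dx\,(1-2x)\ln\hat\Delta=-2x_--x_-\lambda I-(x_+-x_-^2)L,
\label{Sig}\\
R_{12}&\equiv\frac43\int_0^1dx\,\frac{x(1-x)(2x-1)}{\hat\Delta}
=\tfrac23\big[4x_-+x_-(1-3x_++2x_-^2)I+(x_+-2x_-^2)L\big].
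\label{R}
\end{align}

We quote the contributions of a pair in units of $Q_1|t|^2/(16\pi^2)$. Two scalars give $\Delta\kappa=\Sigma_{12}$, and a vector 1 with a scalar 2 gives $\Delta\kappa=\Sigma_{12}+8x_1A_{12}$. Both give $\Delta Q=R_{12}$. Two fermions coupled through one chirality give $(\Delta\kappa,\Delta Q)=(F_{12},-R_{12})$, and two vectors give $(K_{12},(2+r^2)R_{12})$, where
\begin{align}
F_{12}&=-\Sigma_{12}-2x_1A_{12}+2x_2A_{21}=x_-\big[2-(x_+-x_-^2)I-x_-L\big],
\label{F}\\
K_{12}&=(2+r^2)\Sigma_{12}+8x_-I+\frac{2(1-x_-)^2}{x_2}A_{12}-\frac{2(1+x_-)^2}{x_1}A_{21}\nonumber\\
&=(2+r^2)\Sigma_{12}+\frac{x_-(1-x_+)\lambda I+(x_++x_+x_-^2-2x_-^2)L}{x_1x_2}.
\label{KK}
\end{align}
These formulas hold for a neutral gauge boson in any model.

We now insert the channels (\ref{chan}), with $a=g^2/(96\pi^2)$ and $M=m_{Y^0}$. The subscript $Y$ denotes the charged bilepton, and $r=s_1s_2$ in the $WY$ channel. The complete one-loop form factors of the $Y^0$ are
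\begin{align}
\frac{\Delta\kappa}{3a}={}&2F_{tT}+F_{dD_1}+F_{sD_2}+K_{WY}\nonumber\\
&+s_1^2c_2^2\big(\Sigma_{WH_2}+8x_WA_{WH_2}\big)
+c_1^2s_2^2\big(\Sigma_{H_1Y}-8x_YA_{YH_1}\big)+c_1^2c_2^2\,\Sigma_{H_1H_2},
\label{fk}\\
\frac{\Delta Q}{3a}={}&-2R_{tT}-R_{dD_1}-R_{sD_2}+(2+s_1^2s_2^2)R_{WY}\nonumber\\
&+s_1^2c_2^2R_{WH_2}+c_1^2s_2^2R_{H_1Y}+c_1^2c_2^2R_{H_1H_2},
\label{fq}
\end{align}
and $\Delta\tilde\kappa=0$. The mixing angles are fixed by the gauge boson masses through $2x_Ws_1^2=2x_Ys_2^2=x_W+x_Y-1$. The scalar potential therefore enters only through $m_{H_1}$ and $m_{H_2}$.

Below we examine the heavy-bilepton limit $w\gg u,v$. The ratios $x_{H_2},x_T,x_{D_1},x_{D_2}>1$ and $x_{H_1}>0$ are held fixed.

\subsection{Fermion contribution}

The functions $F_{12}$ and $-R_{12}$ coincide with ${\cal A}_0$ and ${\cal C}_0$ of Ref.~\cite{TTf}. For a massless partner and $x_2>1$, Eq.~(\ref{F}) becomes
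\begin{equation}
F(0,x_2)=-2x_2\left[1+x_2\ln\left(1-\frac1{x_2}\right)\right]=2\sum_{j\ge0}\frac{x_2^{-j}}{j+2}>1 .
\end{equation}
The three families thus contribute with the same sign. In the heavy-bilepton limit $\Delta\kappa^{\rm quarks}>12a$, and for very heavy exotic quarks
\begin{equation}
\Delta\kappa^{\rm quarks}\to9a\,(Q_T-Q_{D_1}-Q_{D_2})=12a=\frac{g^2}{8\pi^2}.
\end{equation}

Reference \cite{TT} found a sum proportional to $Q_T+Q_{D_1}+Q_{D_2}=0$. The difference comes from the antitriplet terms in Eq.~(\ref{cur}). The vanishing combination is the anomaly coefficient (\ref{anom}), whereas the dipole is weighted by the commutator of the generators. Lahanas and Spanos made the same distinction for the $W$ boson \cite{Lahanas}.

\subsection{Gauge boson contribution}

For degenerate bileptons, Eq.~(\ref{KK}) gives
\begin{equation}
3aK_{WY}=\frac{3a}4\Big\{2(1-x_W)(8+x_W)+\big[16+x_W(x_W-3)(12+x_W)\big]\ln x_W-(x_W-1)(12+x_W)\lambda I\Big\},
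\end{equation}
with $\lambda=x_W(x_W-4)$. This is exactly the unitary-gauge result of Ref.~\cite{TT}, which tests the treatment of the Goldstone bosons and ghosts. The corresponding $\Delta Q$ agrees with that reference up to an overall sign. Our sign is the one that reproduces the SM and fermion results quoted above.

For any allowed splitting, $x_Y=1+(2s_1^2-1)x_W$. As $x_W\to0$ we therefore have $\lambda=-4x_W+O(x_W^2)$ and $I=\pi/(2\sqrt{x_W})+O(1)$. Equations~(\ref{R}) and (\ref{KK}) then yield
\begin{align}
\Delta\kappa^{\rm gauge}&=12a\left[\ln x_W+1-\pi(1+s_1^2)\sqrt{x_W}+O(x_W\ln x_W)\right],\\
\Delta Q^{\rm gauge}&=-4a\left[\ln x_W+4-\pi(4-s_1^2)\sqrt{x_W}+O(x_W\ln x_W)\right].
\end{align}
All the other terms in Eqs.~(\ref{fk}) and (\ref{fq}) have finite limits. The form factors thus grow logarithmically, although Ref.~\cite{TT} describes them as approaching constants. The moments themselves still tend to zero. At leading logarithmic accuracy they are
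\begin{equation}
\mu_{Y^0}\simeq-\frac{e\,g^2}{16\pi^2M}\ln\frac{M^2}{m_W^2},\qquad
Q^{\rm quad}_{Y^0}\simeq\frac{e\,g^2}{12\pi^2M^2}\ln\frac{M^2}{m_W^2}.
\end{equation}

\subsection{Scalar contribution}

In the same limit $s_2^2=O(x_W)$ and $A_{WH_2}=O(\ln x_W)$. The second line of Eq.~(\ref{fk}) becomes
\begin{equation}
\Delta\kappa^{\rm scalars}=3a\left[s_1^2\,\Sigma(0,x_{H_2})+c_1^2\,\Sigma(x_{H_1},x_{H_2})+O(x_W\ln x_W)\right].
\end{equation}
For $x_1=0$ we have $\hat\Delta=(1-x)(x_2-x)$, and expanding the logarithm in Eq.~(\ref{Sig}) gives
\begin{equation}
\Sigma(0,x_2)=2\sum_{j\ge0}\frac{x_2^{-j}}{(j+1)(j+2)} .
\end{equation}
This decreases from 2 to 1 as $x_2$ runs from 1 to infinity. Moreover $\hat\Delta(x)-\hat\Delta(1-x)=(x_2-x_1)(1-2x)$, so below threshold $\Sigma_{12}$ has the sign of $x_2-x_1$.

It follows that in the heavy-bilepton limit $\Delta\kappa^{\rm scalars}>3a\,s_1^2$ whenever $m_{H_1}\le m_{H_2}$. If we also let $x_{H_1}\to0$, then
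\begin{equation}
3a<\Delta\kappa^{\rm scalars}<6a
\end{equation}
for every $m_{H_2}>M$ and every ratio $u/v$. This is between one quarter and one half of the contribution of three very heavy exotic quarks, and it does not vanish as $m_{H_2}$ grows.

\section{Summary}
\label{con}

We have derived the complete one-loop on-shell vertex of a photon with two massive gauge bosons in an arbitrary anomaly-free renormalizable gauge theory. It has three form factors, given by Eqs.~(\ref{mk})--(\ref{mt}). They determine all static moments and all widths $\Gamma(Y\to Y'\gamma)$ from the physical masses and couplings. The electric quadrupole form factor involves a single loop function, and its parity-odd counterpart vanishes even for transitions.

For the neutral bilepton of the 331 model with right-handed neutrinos, Eqs.~(\ref{fk}) and (\ref{fq}) give the full one-loop result for any scalar potential that conserves lepton number. The charged scalars can matter as much as an exotic quark. The three quark families add instead of cancelling. For a heavy bilepton, both form factors are dominated by a logarithm of $m_{Y^0}/m_W$ from the gauge sector.

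\end{document}
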